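# The Ishikawa–Ito–Okada compound determinant identity by Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishikawa, Ito and Okada showed that a certain determinant of $n\times n$ minors of an $(s+n-1)\times sn$ matrix is a product of maximal minors. We give a short elementary proof. Once the first column has been cleared by row operations, both sides factor into their counterparts for $(s,n-1)$ and $(s-1,n)$. The same argument proves a more general identity, which also contains the Cauchy–Sylvester theorem on compound determinants.

## 1. The theorem

Let $s,n\ge1$, and put $N=s+n-1$ and $[N]=\{1,\dots,N\}$. A matrix of *type* $(s,n)$ is an $N\times sn$ matrix $A$ whose columns are divided into $s$ consecutive blocks of $n$ columns each.

For $\mu=(\mu_1,\dots,\mu_s)$ with $0\le\mu_k\le n$, let $A_\mu$ be the submatrix that keeps the first $\mu_k$ columns of block $k$, for every $k$. Let $A^I_\mu$ be the submatrix of $A_\mu$ with row set $I$. Define

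$$
M(A)=\bigl(\det A^I_\mu\bigr)_{I,\mu},
\qquad
P(A)=\prod_\nu\det A_\nu ,
$$

where

- $I$ runs over the $n$-element subsets of $[N]$, in increasing lexicographic order;
- $\mu$ runs over the $s$-tuples of nonnegative integers with sum $n$, in decreasing lexicographic order (this is the increasing lexicographic order of the corresponding column sets);
- $\nu$ runs over the $s$-tuples of positive integers with sum $N$.

The matrix $M(A)$ is square, of size $\binom Nn$.

**Theorem 1** (Ishikawa–Ito–Okada [2, Theorem 1.3]). *For every matrix $A$ of type $(s,n)$ over a commutative ring,*

$$\det M(A)=P(A).$$

### Previous work

The proof in [2] has three stages.

1. The transpose of $M(A)$ is multiplied by an auxiliary matrix of complementary minors. The determinant of the product is evaluated using Laplace expansion and a family of partial orders on compositions. Unique factorization and the irreducibility of the generic determinant then give $\det M(A)=c\prod_\nu(\det A_\nu)^{m_\nu}$ (Lemma 2.3 there).
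2. A second auxiliary matrix gives $m_\nu\le1$, and a degree count gives $m_\nu=1$ (Lemma 2.5).
3. The entries are specialized to monomials, and a double induction on leading terms gives $c=1$ (Lemma 2.7 and the argument after it).

This is the only earlier proof I know of. Okada's later paper [3] mentions the identity but treats other Sylvester formulas. My numbering and comparisons refer to the arXiv version of [2]; I have not seen the text of the journal version.

### What is new

Section 2 replaces all three stages by one induction. It uses row additions, expansion along a column with a single nonzero entry, and the determinant of a block triangular matrix. It needs no auxiliary matrix of minors, factorization theory, degree count or monomial order, and it leaves no constant or sign to be determined. Section 3, which is not needed for Theorem 1, gives a generalization that also appears to be new.

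The ingredients have precedents. Tornheim [4] proved the Cauchy–Sylvester theorem using elementary transformations, and Brualdi and Schneider [1] derived many classical determinant identities by Gaussian elimination. The splitting of the index sets in Step 2 below occurs in [2, Lemma 2.7], where it is used to find a leading monomial. The new observation is that, after one column is cleared, this splitting factors both sides of the identity exactly.

## 2. Proof of Theorem 1

We use induction on $s+n$. If $s=1$, then $M(A)$ is the $1\times1$ matrix $(\det A)$. If $n=1$, then $M(A)=A$. In both cases $P(A)=\det A$, as required.

Let $s,n\ge2$. Both sides are polynomials with integer coefficients in the entries $a_{ij}$ of $A$. We may therefore take these entries to be independent indeterminates and compute in the field $\mathbb Q(a_{ij})$.

**Step 1: clear the first column.** Suppose we add $c$ times row $q$ of $A$ to row $p\ne q$. This does not change $P(A)$. Row $I$ of $M(A)$ is unchanged unless $p\in I$ and $q\notin I$. In that case it gains $\pm c$ times row $(I\setminus\{p\})\cup\{q\}$, which is one of the unchanged rows. The sign comes from reordering rows of $A$, so it does not depend on $\mu$. Hence $\det M(A)$ does not change either.

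Since $a_{21}\neq0$, we can add a multiple of row 2 to row 1 to make the top left entry $1$, and then use row 1 to clear the entries below it. So we may assume that the first column of $A$ is $e_1=(1,0,\dots,0)^{T}$.

**Step 2: factor both sides.** Delete the first row of $A$, keeping the labels $2,\dots,N$ for the other rows. From the result form two matrices:

- $A'$, of type $(s,n-1)$, by deleting the first column of block 1 and the last column of every other block;
- $A''$, of type $(s-1,n)$, by deleting block 1.

For any $s$-tuple $\mu$, write $\mu'=(\mu_1-1,\mu_2,\dots,\mu_s)$ and $\mu''=(\mu_2,\dots,\mu_s)$.

If $\mu_1\ge1$, the first column of $A_\mu$ is $e_1$. If $\mu_1=0$, then $A_\mu$ does not meet block 1. Therefore the entries of $M(A)$ satisfy

$$
\det A^I_\mu=
\begin{cases}
\det (A')^{I\setminus\{1\}}_{\mu'} & \text{if } 1\in I,\ \mu_1\ge1,\\[2pt]
0 & \text{if } 1\notin I,\ \mu_1\ge1,\\[2pt]
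\det (A'')^{I}_{\mu''} & \text{if } 1\notin I,\ \mu_1=0.
\end{cases}
$$

The rows with $1\in I$ come first in $M(A)$, as do the columns with $\mu_1\ge1$. The relabellings above are order-preserving bijections onto the index sets of $M(A')$ and $M(A'')$. Thus

$$
M(A)=\begin{pmatrix}M(A')&*\\0&M(A'')\end{pmatrix}.
$$

Every matrix $A_\nu$ occurring in $P(A)$ has first column $e_1$. Expanding along it gives

$$
\det A_\nu=
\begin{cases}
\det A'_{\nu'}&\text{if }\nu_1\ge2,\\[2pt]
\det A''_{\nu''}&\text{if }\nu_1=1.
\end{cases}
$$

The first case lists each factor of $P(A')$ once, and the second lists each factor of $P(A'')$ once. By the induction hypothesis,

$$
\det M(A)=\det M(A')\,\det M(A'')=P(A')\,P(A'')=P(A).\qquad\blacksquare
$$

**Example.** For $s=n=2$, Step 1 reduces $A$ to the form $(e_1,b\mid c,d)$, where $b,c,d$ are columns of length 3. Then

$$
M(A)=\begin{pmatrix}
b_2&c_2&*\\
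b_3&c_3&*\\
0&0&c_2d_3-c_3d_2
\end{pmatrix}.
$$

The two diagonal blocks have determinants $\det(e_1,b,c)$ and $\det(e_1,c,d)$, which are the two factors of $P(A)$.

## 3. A common generalization with the Cauchy–Sylvester theorem

For an $N\times N$ matrix $B$, write $B^I_J$ for the submatrix with row set $I$ and column set $J$. The Cauchy–Sylvester theorem, also called the Sylvester–Franke theorem, states that

$$
\det\bigl(\det B^I_J\bigr)_{I,J}=(\det B)^{\binom{N-1}{n-1}}
\qquad(1\le n\le N).
$$

Here and below, $I$ and $J$ run over the $n$-element subsets of $[N]$ in increasing lexicographic order. Theorem 1 was introduced in [2] as an analogue of this formula. The argument of Section 2 shows that the two are instances of one identity, in which $B$ is allowed to vary with $J$.

**Theorem 2.** *Let $N\ge1$ and $0\le n\le N$. For each $n$-element subset $J\subseteq[N]$, let $B(J)$ be an $N\times N$ matrix over a fixed commutative ring. Suppose that, for each $j$, the $j$th column of $B(J)$ depends only on $J\cap\{1,\dots,j-1\}$. Then*

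$$
\det\bigl(\det B(J)^I_J\bigr)_{I,J}=\prod_{J\ni N}\det B(J).
$$

*Proof.* We use induction on $N$. If $n=0$, both sides are $1$. If $n=N$, both are $\det B([N])$. These cases cover $N=1$.

Let $0<n<N$. As before, it suffices to treat the generic case, with an independent column of indeterminates for each pair $(j,\,J\cap\{1,\dots,j-1\})$, and to work over the field they generate. All the matrices $B(J)$ have the same first column. Applying one row addition to all of them preserves the hypothesis, and it preserves both sides by the argument of Step 1. So we may assume that the common first column is $e_1$.

Let $C(J)$ be $B(J)$ without its first row and column, with the labels $2,\dots,N$ retained. Then $\det C(J)=\det B(J)$, and

$$
\det B(J)^I_J=
\begin{cases}
\det C(J)^{I\setminus\{1\}}_{J\setminus\{1\}}&\text{if }1\in I,\ 1\in J,\\[2pt]
0&\text{if }1\notin I,\ 1\in J,\\[2pt]
\det C(J)^I_J&\text{if }1\notin I,\ 1\notin J.
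\end{cases}
$$

The matrix of minors is therefore block triangular. Its diagonal blocks are the matrices of minors of the two families

$$
K\mapsto C(\{1\}\cup K)\quad(|K|=n-1),
\qquad
K\mapsto C(K)\quad(|K|=n),
$$

where $K\subseteq\{2,\dots,N\}$. Both families satisfy the hypothesis on this ordered set of $N-1$ labels. By induction, the two blocks have determinants

$$
\prod_{J\ni N,\ 1\in J}\det B(J)
\qquad\text{and}\qquad
\prod_{J\ni N,\ 1\notin J}\det B(J).
$$

Their product is the right-hand side. $\blacksquare$

Taking $B(J)=B$ for all $J$ gives the Cauchy–Sylvester theorem, since exactly $\binom{N-1}{n-1}$ of the sets $J$ contain $N$.

To recover Theorem 1, let $A$ have type $(s,n)$ and build $B(J)$ from left to right, starting in block 1 of $A$. At step $j$, copy the first unused column of the current block, or a zero column if none remains. Then move to the next block if $j\notin J$. By construction, this family satisfies the hypothesis of Theorem 2.

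Write the indicator word of $J$ as

$$
1^{\mu_1}\,0\,1^{\mu_2}\,0\cdots0\,1^{\mu_s}.
$$

This defines a bijection $J\leftrightarrow\mu$ that respects our orders, and $B(J)^I_J=A^I_\mu$. Moreover, $N\in J$ exactly when $\mu_s\ge1$. In that case

$$
B(J)=A_\nu,\qquad \nu=(\mu_1+1,\dots,\mu_{s-1}+1,\mu_s),
$$

and every $s$-tuple $\nu$ of positive integers with sum $N$ arises exactly once. So Theorem 2 becomes $\det M(A)=P(A)$.
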